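\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem~\ref{main.thm}}
\newtheorem*{thmB}{Theorem~\ref{quaternion.thm}}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\para}{\par\medskip\noindent\refstepcounter{theorem}%
  {\bf(\thetheorem)}\ }
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sHom}{\mathop{\mathcal H\mathit{om}}\nolimits}
\newcommand{\sEnd}{\mathop{\mathcal E\mathit{nd}}\nolimits}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
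\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dv}{div}

\title{Brauer classes without projective maximal orders\\
over regular local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a division algebra of exponent two over the field of fractions
of $\RR[[x,y,z]]$ such that no matrix ring over it contains a projective
maximal order. Thus the question of Auslander and Goldman on projective
maximal orders has a negative answer in the lowest possible dimension, even
for a complete local base and up to Brauer equivalence. The proof uses the
canonical module of an order to produce a rigid sheaf on a real twisted K3
surface, where a congruence shows that there is none. For quaternion
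algebras, we prove that the first counterexamples up to Brauer equivalence
occur in dimension four.
\end{abstract}

\tableofcontents

\section{Introduction}

\para
Auslander and Goldman \cite{AG1} proved that a maximal order over a
Noetherian normal domain $R$ is a reflexive $R$-module. So it is projective
if $R$ is regular of dimension at most two. After
\cite[Proposition~7.4]{AG2}, which concerns unramified classes, they remark
that their hypothesis $\dim R\leq2$ serves only to supply a projective
maximal order, and they leave open whether it is necessary. In this paper we
show that projective maximal orders can be missing from an entire Brauer
class over a regular local ring of dimension three.

\para
Antieau and Williams \cite{AW} found a division algebra without a projective
maximal order over a smooth affine complex variety of dimension six. Their
algebra is unramified, and a matrix ring over it does contain an Azumaya
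order. In fact, every unramified class over a regular ring containing $1/2$
has a projective maximal order, see (\ref{purity.par}). Non-projective
maximal orders exist from dimension three on \cite{AC}, but they do not
prevent other maximal orders from being projective. What remains is the
following form of the problem, in which the base is local, ramification is
allowed, and the algebra may be changed within its class.

\begin{question}
Let $R$ be a regular local ring with field of fractions $K$, and $\Delta$ a
finite-dimensional central division algebra over $K$. Does some matrix ring
$M_r(\Delta)$ contain a maximal $R$-order which is $R$-projective?
\end{question}

Maximal orders in dimension three have been studied by Ramras \cite{Ramras}
and recently by Chan and Ingalls \cite{CI2}, who prove a Morita uniqueness
theorem for certain Cohen--Macaulay ones. Clifford algebras of symmetric
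resolutions give a positive answer for classes of exponent two coming from
smooth plane curves, see \cite{CI1,IOOV}. We know of no earlier answer to
the Question in general.

\para
We answer it in the negative.

\begin{thmA}
Let $d\geq3$, and let $R$ be $\RR[[x_1,\ldots,x_d]]$ or the localization of
$\RR[x_1,\ldots,x_d]$ at the origin. There is a central division algebra
$\Delta$ of exponent two over the field of fractions of $R$ such that, for
every $r\geq1$, no maximal $R$-order in $M_r(\Delta)$ is $R$-projective.
\end{thmA}

Maximality is essential here. By Merkurjev's theorem, a class of exponent
two is represented by a tensor product of quaternion algebras, and such a
product has an obvious free order. In this respect the theorem differs from
the recent construction of a complete local domain without a small
Cohen--Macaulay module \cite{OAI}.

\para
For quaternion algebras the critical dimension is four.

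\begin{thmB}
\begin{enumerate}
\item[\bf 1] Let $R$ be a regular local ring of dimension three with
$1/2\in R$, and $\Delta$ a quaternion algebra over its field of fractions.
Then some $M_r(\Delta)$ contains a projective maximal $R$-order.
\item[\bf 2] Let $R=\CC[[x_1,\ldots,x_4]]$. There is a quaternion algebra
$\Delta$ over its field of fractions such that no maximal $R$-order in any
$M_r(\Delta)$ satisfies Serre's condition $(S_3)$.
\end{enumerate}
\end{thmB}

The number $r$ in {\bf 1} cannot be bounded, even for $R=\CC[[x,y,z]]$
(Example~\ref{unbounded.ex}). The class in {\bf 2} is terminal in the sense
of the minimal model program for orders, see (\ref{terminal.par}). We do not
decide the Question for arbitrary classes over $\CC[[x,y,z]]$, since our
three-dimensional example depends on complex conjugation.

\para
Section~\ref{prelim.sec} collects known facts on residues and maximal
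orders. In Section~\ref{canonical.sec}, we use the canonical module to turn
a projective maximal order into a Cohen--Macaulay algebra on a double cover.
This is a case of the covering construction for tame orders,
cf.~\cite{LVV}. In Section~\ref{sextic.sec}, we construct a real Brauer
class ramified along a sextic with four nodes. In Section~\ref{rigid.sec},
we prove that the associated double plane has no real rigid twisted sheaf.
Here we follow Mukai \cite{Mukai} and Huybrechts--Macr\`\i--Stellari
\cite{HMS}, who rule out rigid objects by ruling out spherical ones. Our
surface does have spherical classes, and the point is that complex
conjugation moves each of them too far. Theorem~\ref{main.thm} is proved in
Section~\ref{main.sec}, using the gradability argument of
Keller--Murfet--Van den Bergh \cite{KMV}. In Section~\ref{normal.sec}, we
give a necessary and sufficient condition for a projective maximal order to
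exist when the exponent is two and the ramification divisor is normal.
Section~\ref{quaternion.sec} treats quaternion algebras.

\section{Preliminaries}\label{prelim.sec}

\para
All commutative rings are Noetherian and contain $1/2$. Let $R$ be a normal
domain with field of fractions $K$. An {\em order in the class}
$\alpha\in\Br K$ is a module-finite $R$-subalgebra which spans a central
simple $K$-algebra of class $\alpha$. An order is maximal if and only if it
is reflexive and is maximal at every prime of height one
\cite[Theorem~1.5]{AG1}. The maximal orders in the trivial class are the
rings $\End_RN$ with $N$ reflexive \cite[Section~4]{AG1}. We write $(a,b)$
for the class of a quaternion algebra.

\para\label{dvr.par}
Let $2\alpha=0$, and let $P$ be a prime of height one, with residue field
$\kappa$ and uniformizer $\pi$. Let
$\partial_P\alpha\in\kappa^\times/\kappa^{\times2}$ be the residue of
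$\alpha$. We say that $\alpha$ is {\em ramified} at $P$ if
$\partial_P\alpha\neq1$. Let $O$ be the strict Henselization of $R_P$. We
call an $R_P$-order {\em standard} if its base change to $O$ is a matrix
ring over
\[
\Omega=\begin{pmatrix}O&O\\ \pi O&O\end{pmatrix}.
\qquad\text{Note that}\quad
\rad\Omega=\begin{pmatrix}\pi O&O\\ \pi O&\pi O\end{pmatrix}.
\]
The structure theory of tame division algebras and hereditary orders
(\cite[Section~5]{JW}, \cite{Reiner}) gives the following for an $R_P$-order
$\Lambda$ in the class $\alpha$.
\begin{enumerate}
\item[\bf 1] If $\alpha$ is unramified at $P$, then $\Lambda$ is maximal if
and only if it is Azumaya.
\item[\bf 2] If $\alpha$ is ramified at $P$, then $\Lambda$ is maximal if
and only if it is standard. In this case $\Lambda/\rad\Lambda$ is simple
with center $\kappa(\sqrt{\partial_P\alpha})$.
\end{enumerate}
The reduced trace form of a standard order of degree $n$ has discriminant
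$\pi^{n^2/2}$, up to a unit.

\para\label{purity.par}
Let $Y$ be a regular integral scheme on which $2$ is invertible. A
$2$-torsion Brauer class over its function field with trivial residues comes
from a unique element of $H^2(Y,\mathbb G_m)$. If the class is ramified only
along a regular divisor, then its residue defines an \'etale double cover of
that divisor. These are consequences of absolute purity \cite{Fujiwara}. If
$Y$ is affine, then every torsion element of $H^2(Y,\mathbb G_m)$ is the
class of an Azumaya algebra \cite{Gabber}.

\para\label{complex.par}
For a smooth surface $Y$ over $\RR$, there is a complex
\[
\Br(\RR(Y))[2]\xrightarrow{\partial}
\bigoplus_{\text{curves }C}\RR(C)^\times/\RR(C)^{\times2}
\longrightarrow\bigoplus_{\text{closed points}}\ZZ/2 .
\]
The second map takes the divisor of a function on the normalization of $C$
and pushes it forward to $Y$. The complex is exact in the middle for
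$Y=\mathbb A^2$, by homotopy invariance \cite[(8.6)]{Rost}.

\section{The canonical module of a maximal order}\label{canonical.sec}

\para\label{setting.par}
Let $(R,\fm)$ be a regular local ring with field of fractions $K$. Let
$\alpha\in\Br K$ be a ramified class with $2\alpha=0$, and $f\in R$ a
reduced equation of the divisor along which it is ramified. Let $\Lambda$ be
a maximal order in the class $\alpha$. We denote by $J$ the reflexive
two-sided ideal of $\Lambda$ such that, for $P$ of height one,
$J_P=\rad\Lambda_P$ if $f\in P$, and $J_P=\Lambda_P$ otherwise.

\begin{lemma}\label{canonical.lem}
The reduced trace form identifies the canonical module
$K_\Lambda=\Hom_R(\Lambda,R)$ with $f^{-1}J$.
\end{lemma}

\begin{proof}
Both are reflexive lattices in $K\otimes_R\Lambda$, so we may compare them
at primes of height one. An Azumaya order is its own dual, and the dual of
$\Omega$ for the trace form is $\pi^{-1}\rad\Omega$.
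\end{proof}

\begin{proposition}\label{cover.prop}
Let $T$ be the normal domain $R[w]/(w^2-f)$. Then
$\Gamma=\Lambda\oplus Jw^{-1}$ is a maximal $T$-order in the class
$\alpha_{K(w)}$. If $\Lambda$ is $R$-projective, then so is $\Gamma$.
\end{proposition}

\begin{proof}
We have $J^2\subset f\Lambda\subset J$, since this holds in codimension one.
So $\Gamma$ is a $T$-order, and it is reflexive. If $P$ has height one and
$f\notin P$, then $\Gamma_P=\Lambda_P\otimes_RT$ is Azumaya. If $f\in P$,
then with $\pi=f$ and $O'=O[w]$ we have
\[
\Omega\oplus(\rad\Omega)w^{-1}
=\begin{pmatrix}O'&w^{-1}O'\\ wO'&O'\end{pmatrix}\cong M_2(O').
\]
Hence $\Gamma$ is Azumaya in codimension one, and is maximal. The last
assertion holds because $\Gamma\cong\Lambda\oplus K_\Lambda$ as an
$R$-module.
\end{proof}

\section{A real sextic and its Brauer class}\label{sextic.sec}

\para
The real conics
\[
q_1=x^2+2y^2-3z^2,\qquad q_2=2x^2+y^2-3z^2
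\]
meet transversally at the four points $p_1,\ldots,p_4=(\pm1:\pm1:1)$. Let
$Y\to\PP^2$ be the blow-up at these points, with exceptional curves $E_i$.
It is a del Pezzo surface of degree five. The sextic forms $f$ singular at
all the $p_i$ make up the $16$-dimensional space $H^0(Y,-2K_Y)$. We denote
by $C\subset Y$ and $D\subset\PP^2$ the curves defined by $f$.

As $-2K_Y$ is very ample, for general $f$ the curve $C$ is smooth,
geometrically connected, and transversal to each $E_i$. Then $D$ is
geometrically integral with four nodes, and $C$ is its normalization. Let
$\pi:X\to Y_\CC$ be the double cover branched along $C$. It is a K3 surface;
these surfaces are studied in \cite{AK}. Let $h$ be the pull-back of the
class of a line, and $e_i=\pi^{-1}(E_i)$. The classes $h,e_1,\ldots,e_4$ are
mutually orthogonal, with $h^2=2$ and $e_i^2=-2$.

\begin{lemma}\label{sextic.lem}
We can choose a real form $f$, general in the sense above, with the
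following properties.
\begin{enumerate}
\item[\bf 1] $C(\RR)$ consists of two circles $\Sigma_1$ and $\Sigma_2$.
Each of them meets every $E_i$ in one point, and neither meets the lines
$z=0$ and $x=2z$.
\item[\bf 2] $\NS(X)=\ZZ h\oplus\ZZ e_1\oplus\cdots\oplus\ZZ e_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $f_0=(x^2+y^2+z^2)q_1q_2$. As a section over the compact manifold
$Y(\RR)$, it is transversal to zero. Its zero set consists of the strict
transforms of the two ellipses, which satisfy {\bf 1} and are transversal to
the $E_i$. So {\bf 1} holds for all real $f$ near $f_0$.

Let $N$ be the lattice on the right side of {\bf 2}. We use standard facts
on K3 surfaces, see \cite{Huybrechts}. Locally on the open set of general
members of $\PP^{15}_\CC$, we have a period map to the $15$-dimensional
period domain of $N^\perp$. Its fibers are countable. Indeed, the period
determines $X$ by the Torelli theorem, and $X$ has countably many line
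bundles. The pair $(X,h)$ determines $D$ up to a projective transformation,
and only finitely many of these preserve $\{p_1,\ldots,p_4\}$. So the period
map is open, and $\NS(X)$ has rank five outside a countable union of nowhere
dense locally closed analytic subsets. The real points of this union have
measure zero. Hence we can choose a general real $f$ near $f_0$ with
$\NS(X)$ of rank five.

If $\NS(X)\neq N$, then it contains a nonzero class
$\ell=\frac12(\varepsilon h-\sum_{i\in I}e_i)$ with $\varepsilon\in\{0,1\}$.
As $\ell^2=(\varepsilon-|I|)/2$ is even, $(\varepsilon,|I|)$ is $(0,4)$ or
$(1,1)$. In the first case, $\ell$ or $-\ell$ is effective by Riemann--Roch.
Since $\ell\cdot h=0$, it is supported on the $e_i$, so $\ell\in N$, which
is absurd. In the second case, $h^0(\ell)\geq2$ and $\ell\cdot h=1$. Then
$X$ is covered by curves which map birationally onto lines. This is
impossible, since $X$ is not uniruled.
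\end{proof}

We fix such an $f$ until the end of Section~\ref{main.sec}.

\begin{lemma}\label{class.lem}
There is a class $\alpha\in\Br(\RR(\PP^2))[2]$ with the following
properties.
\begin{enumerate}
\item[\bf 1] $\alpha$ is ramified only along $D$, and its residue $g$ is not
a square in $\CC(D)$.
\item[\bf 2] For each $i$, we can write $\hat\cO_{\PP^2,p_i}=\RR[[u,v]]$ in
such a way that $f/z^6=uv$, and $\alpha=(-1,u)$ over the field of fractions.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Stone--Weierstrass theorem, there is a regular function $g_0$ on the
affine curve $C\setminus\{z=0\}$ which is negative on $\Sigma_1$ and
positive on $\Sigma_2$. It has no real zeros or poles, so
$\dv g_0=Z+\bar Z$ for a divisor $Z$ of degree zero on $C_\CC$. The Jacobian
is divisible, so $Z=2Z'+\dv t$ for some $Z'$ and $t\in\CC(C)^\times$. Set
$g=g_0/(t\bar t)\in\RR(C)$. It has even order at every point. With finitely
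many exceptions, its values are negative on $\Sigma_1$ and positive on
$\Sigma_2$. So neither $g$ nor $-g$ is a square in $\RR(C)$, and $g$ is not
a square in $\CC(C)$.

Apply (\ref{complex.par}) to the affine plane $z\neq0$. We get a class
$\alpha$ with residue $g$ along $D$, ramified elsewhere at most along the
line $z=0$. By (\ref{complex.par}) for $\PP^2$, the residue along this line
has even order everywhere, so it is a constant $c=\pm1$. Restrict $\alpha$
to the line $x=2z$. The restriction has residue $c$ at $(0:1:0)$, because
$\alpha-(c,z/y)$ is unramified near that point. Its residues at the other
real points are trivial, as these points are not on $D$. Residues at
non-real points are always trivial. So $c=1$ by Faddeev's reciprocity law
\cite[Section~6.4]{GS}. This proves {\bf 1}.

At $p_i$, the curve $D$ has two real branches, one on each circle. Write
$f/z^6=uv$, with $u=0$ the branch on $\Sigma_1$. Modulo squares, $g$ is $-1$
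on the formal branch $u=0$ and $1$ on the formal branch $v=0$. By
(\ref{purity.par}), $\alpha-(-1,u)$ lies in $\Br(\RR[[u,v]])=\Br\RR$. Hence
$\alpha=(-1,\pm u)$. Replacing $(u,v)$ by $(-u,-v)$ if necessary, we get
{\bf 2}.
\end{proof}

\begin{lemma}\label{gamma.lem}
The pull-back of $\alpha$ to $\CC(X)$ is a nonzero element of $\Br X$. It is
the image of $\gamma\bmod2\in H^2(X,\mu_2)$ for some $\gamma\in H^2(X,\ZZ)$
orthogonal to $\NS(X)$.
\end{lemma}

\begin{proof}
We work over $\CC$. By Lemma~\ref{class.lem}, {\bf 2}, the class
$\alpha_\CC$ is unramified along each $E_i$. So it lifts to some
$\eta\in H^2(Y\setminus C,\mu_2)$. The residue of $\pi^*\eta$ along the
ramification curve is divisible by two, and hence is zero. So $\pi^*\eta$
extends to some $\xi\in H^2(X,\mu_2)$.

The restriction of $\pi_*\xi$ to $Y\setminus C$ is $2\eta=0$. Thus
$\pi_*\xi$ is a multiple of the class of $C$, which is zero modulo two. By
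the projection formula, $\xi\cdot h=\xi\cdot e_i=0$. So an integral lift of
$\xi$ has even products with $h$ and the $e_i$. Subtracting an integral
combination of these classes, we obtain $\gamma\in\NS(X)^\perp$ with the
same image in $\Br X$.

Assume that this image is zero. Then $\xi$ comes from
$\NS(X)=\pi^*\NS(Y)$, so we can change the lift $\eta$ to have
$\pi^*\eta=0$. Let $\epsilon\in H^1(Y\setminus C,\mu_2)$ be the class of the
double cover. By the exact cohomology sequence of a double cover,
$\eta\in\epsilon\cup H^1(Y\setminus C,\mu_2)$. As $Y$ is simply connected
and $C$ is irreducible, $H^1(Y\setminus C,\mu_2)=\{0,\epsilon\}$. The Brauer
class of $\epsilon\cup\epsilon$ is $(f/z^6,-1)=0$. Hence $\alpha_\CC=0$,
contrary to Lemma~\ref{class.lem}, {\bf 1}.
\end{proof}

\section{Rigid sheaves on the double plane}\label{rigid.sec}

\para\label{node.par}
For a field $\kappa$ of characteristic zero, set
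$Q_\kappa=\kappa[[u,v,w]]/(w^2-uv)$ and $\fa=(u,w)$. This is the ring of
invariants of $\pm1$ in a power series ring in two variables. Its divisor
class group has order two, and $Q_\kappa$ and $\fa$ are its only
indecomposable reflexive modules \cite{Herzog}. For a nonzero reflexive
module $N$, the functor $\Hom(N,?)$ is an equivalence from reflexive
$Q_\kappa$-modules to right $\End N$-modules which are reflexive over
$Q_\kappa$. Hence all the latter are projective if both $Q_\kappa$ and $\fa$
are summands of $N$.

\begin{lemma}\label{balanced.lem}
Let $\Theta$ be a reflexive $Q_\RR$-order in the class $(-1,u)$ which is
Azumaya in codimension one. Then
$\CC\otimes_\RR\Theta\cong\End(Q_\CC^a\oplus\fa^b)$ for some $a,b$, and any
such isomorphism has $a=b$.
\end{lemma}

\begin{proof}
The complexification is a maximal order in the trivial class. Write it as
$\End N$ with $N=Q_\CC^a\oplus\fa^b$. Let $F$ be the field of fractions of
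$Q_\RR$. By the Skolem--Noether theorem, complex conjugation on $\End N$ is
$e\mapsto\phi e\phi^{-1}$ for an antilinear bijection $\phi$ of
$F\otimes_{Q_\RR}N$. Then $\phi^2=c\in F^\times$, and the class of $\Theta$
is $(-1,c)$. The lattices $N$ and $\phi(N)$ have the same endomorphism ring,
so $\phi(N)=(IN)^{**}$ for a divisorial fractional ideal $I$.

Assume that $I$ is principal. Rescaling $\phi$, we may assume that
$\phi(N)=N$. Then $c$ is a unit of $Q_\RR$, and hence is a square up to
sign. As $(-1,u)=(-1,c)$, either $u$ or $-u$ is a sum of two squares in $F$.
But for both signs $\varepsilon$, the substitution
$(u,v,w)\mapsto(\varepsilon s^2,\varepsilon t^2,st)$ embeds $F$ in the
formally real field of fractions of $\RR[[s,t]]$. This is a contradiction.

So $I\cong\fa$, and $\phi(N)\cong\fa^a\oplus Q_\CC^b$. On the other hand,
$\phi(N)$ is the conjugate module of $N$, which is isomorphic to $N$. Hence
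$a=b$.
\end{proof}

\para\label{surface.par}
Let $A=\RR[x,y,z,w]/(w^2-f)$ with $\deg w=3$, and $S=\Proj A$. The sheaf
$\cO_S(1)$ is invertible, and $\omega_S\cong\cO_S$. The singular points of
$S$ are four points $s_i$ over the $p_i$, with completed local rings
$Q_\RR$. The minimal resolution of $S_\CC$ is $\rho:X\to S_\CC$.

The pull-back of $\alpha$ to $S$ is unramified in codimension one, because
$S\to\PP^2$ has ramification index two along $D$. Fix a sheaf $\cB$ of
maximal orders on $S$ in this class. It is Azumaya away from the $s_i$. By
Lemma~\ref{class.lem} and Lemma~\ref{balanced.lem}, we can identify the
completion of $\cB_\CC$ at $s_i$ with $\End N_i$, where $N_i$ is a direct
sum of copies of $Q_\CC\oplus\fa$. We fix these identifications.

\para
By a {\em sheaf} we mean, in this section, a coherent right $\cB_\CC$-module
which is reflexive over $\cO_{S_\CC}$. Sheaves are locally projective by
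(\ref{node.par}). The symbols $\sHom$ and $\sEnd$ refer to $\cB_\CC$-linear
maps. Set
\[
h^j(V,W)=\dim H^j(S_\CC,\sHom(V,W)),\qquad
\chi(V,W)=\sum_j(-1)^jh^j(V,W),
\]
and $\chi(V)=\chi(V,V)$. As $\sHom(V,W)$ and $\sHom(W,V)$ are dual to each
other, Serre duality gives $h^2(V,W)=h^0(W,V)$. We call $V$ {\em rigid} if
$h^1(V,V)=0$, and {\em real} if it is the complexification of a
$\cB$-module. We denote the complex conjugate of $V$ by $\bar V$.

The {\em rank} $r(V)$ is the degree of the order $\sEnd V$. The completion
of $V$ at $s_i$ is $\Hom(N_i,N_i(V))$, where
\[
N_i(V)=Q_\CC^{\,r(V)-b_i(V)}\oplus\fa^{\,b_i(V)}
\]
for a unique integer $b_i(V)$. The sheaf $V\oplus\bar V$ is real. Applying
Lemma~\ref{balanced.lem} to its endomorphism algebra, we get
\begin{equation}\label{flip.eq}
b_i(V)+b_i(\bar V)=r(V).
\end{equation}

\para
The Mukai pairing on $\ZZ\oplus H^2(X,\ZZ)\oplus\ZZ$ is the even form
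\[
\langle(r,c,s),(r',c',s')\rangle=c\cdot c'-rs'-r's .
\]
We denote by $\mu(V)$ the slope of the underlying $\cO_{S_\CC}$-module of
$V$ with respect to $\cO(1)$. The next lemma attaches to a sheaf its twisted
Mukai vector in the sense of \cite{HS}.

\begin{lemma}\label{vector.lem}
We can attach to each nonzero sheaf $V$ an integral vector
$\mathbf v(V)=(r,c,s)$ with $r=r(V)$, in such a way that the following hold.
\begin{enumerate}
\item[\bf 1] $\chi(V,W)=-\langle\mathbf v(V),\mathbf v(W)\rangle$.
\item[\bf 2] $2c-r\gamma\in\NS(X)$.
\item[\bf 3] $c\cdot e_i=b_i(V)+rt_i$, where $t_i\in\ZZ$ is independent of
$V$.
\item[\bf 4] $\mu(V)-(c\cdot h)/r$ is independent of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a reflexive $Q_\CC$-module $N$, let $\tilde N$ be its pull-back to the
minimal resolution, modulo torsion. Then $\tilde\fa$ is a line bundle of
degree one on the exceptional curve \cite{AV}. Let $\tilde\cB$ be the
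Azumaya algebra on $X$ obtained by gluing $\cB_\CC$, away from the $e_i$, to
the endomorphism algebras of the $\tilde N_i$. Set
$\tilde V=\rho^*V\otimes_{\rho^*\cB_\CC}\tilde\cB$.

Over the completion at $s_i$, the bundle
$\sHom_{\tilde\cB}(\tilde V,\tilde W)$ is a sum of line bundles of degree
$-1$, $0$ or $1$ on $e_i$. Such line bundles have no higher direct images,
and their direct images are $Q_\CC$ or $\fa$, and so are reflexive. Hence
\begin{equation}\label{chi.eq}
\chi(V,W)=\chi(X,\sHom_{\tilde\cB}(\tilde V,\tilde W)).
\end{equation}

Take a $C^\infty$ line bundle with first Chern class $\gamma$. Square roots
of its transition functions define a line bundle $\mathcal L$ twisted by a
$\{\pm1\}$-valued cocycle representing $\gamma\bmod2$. By
Lemma~\ref{gamma.lem}, $\tilde\cB$ is the endomorphism algebra of a
holomorphic bundle $G$ twisted by the same cocycle. Set
$G_V=\tilde V\otimes_{\tilde\cB}G$. Then $E_V=G_V\otimes\mathcal L$ is an
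untwisted $C^\infty$ bundle of rank $r$, and
$\sHom_{\tilde\cB}(\tilde V,\tilde W)\cong E_V^*\otimes E_W$. Define
\[
\mathbf v(V)=\bigl(r,\;c_1(E_V),\;r+\tfrac12c_1(E_V)^2-c_2(E_V)\bigr).
\]
Assertion {\bf 1} follows from (\ref{chi.eq}) and Riemann--Roch. The class
in {\bf 2} is that of the untwisted holomorphic line bundle
$(\det G_V)^{\otimes2}$. On $e_i$, the bundle $G\otimes\mathcal L$ is the
tensor product of $\tilde N_i$ with a line bundle, whose degree we call
$t_i$. Then $E_V|_{e_i}$ is the tensor product of $\widetilde{N_i(V)}$ with
the same line bundle, which gives {\bf 3}. Finally, {\bf 4} follows from
$\tilde V\cong E_{\cB_\CC}^*\otimes E_V$.
\end{proof}

\begin{proposition}\label{congruence.prop}
If $W$ is a nonzero sheaf with $\chi(W)\leq2$, then
$\chi(W\oplus\bar W)\leq0$.
\end{proposition}

\begin{proof}
Let $\mathbf v=\mathbf v(W)=(r,c,s)$,
$\mathbf v'=\mathbf v(\bar W)=(r,c',s')$, and $b_i=b_i(W)$. If $r$ were odd,
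then $\gamma\in\NS(X)+2H^2(X,\ZZ)$ by Lemma~\ref{vector.lem}, {\bf 2},
contrary to Lemma~\ref{gamma.lem}. So $r=2k$. By Lemma~\ref{sextic.lem},
{\bf 2}, we can write
\[
c=k\gamma+ah+\sum_iy_ie_i\qquad(a,y_i\in\ZZ).
\]
Lemma~\ref{vector.lem}, {\bf 3} gives
\begin{equation}\label{parity.eq}
-2y_i=b_i+2kt_i .
\end{equation}
In particular, each $b_i$ is even.

The class $c'-c$ lies in $\NS(X)$. It is orthogonal to $h$, since
$\mu(\bar W)=\mu(W)$. Its product with $e_i$ is $2(k-b_i)$ by
(\ref{flip.eq}). Hence
\[
(\mathbf v'-\mathbf v)^2=(c'-c)^2=-2\sum_i(k-b_i)^2 .
\]
As $\chi(\bar W)=\chi(W)$, the parallelogram law yields
\[
\chi(W\oplus\bar W)=-(\mathbf v+\mathbf v')^2
=4\chi(W)-2\sum_{i=1}^4(k-b_i)^2 .
\]

Assume that this number is positive. As $\chi(W)$ is even, we get
$\chi(W)=2$ and $\sum_i(k-b_i)^2<4$. The four integers $k-b_i$ have the same
parity, so they are all zero. Thus $k=b_i$ is even, say $k=2m$. By
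(\ref{parity.eq}), each $y_i$ is an odd multiple of $m$, and so
$\sum_iy_i^2\equiv4m^2\equiv0\pmod4$. Since $\gamma^2$ is even,
\[
-1=\tfrac12\mathbf v^2=2m^2\gamma^2+a^2-\sum_iy_i^2-4ms\equiv a^2\pmod4 .
\]
This is a contradiction.
\end{proof}

\begin{lemma}[cf.~{\cite[Section~2]{Mukai}}]\label{mukai.lem}
Let $V'$ be a saturated submodule of a sheaf $V$, and $V''=(V/V')^{**}$.
\begin{enumerate}
\item[\bf 1] For any sheaf $W$, we have
$\chi(V,W)\leq\chi(V',W)+\chi(V'',W)$, and similarly in the other variable.
\item[\bf 2] If $V$ is rigid and $h^0(V',V'')=0$, then $V'$ is rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
Away from finitely many points, $V'$ is locally a direct summand of $V$. So
in the exact sequence
\[
0\to\sHom(V'',W)\to\sHom(V,W)\to\sHom(V',W),
\]
the last map has a cokernel of finite length. This proves {\bf 1}, as $\chi$
is symmetric.

We prove {\bf 2}. Let $\mathcal P$ be the kernel of
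$\sEnd V\to\sHom(V',V'')$. The image of this map has no nonzero global
sections, so $H^1(\mathcal P)\subset H^1(\sEnd V)=0$. The natural map
$\mathcal P\to\sEnd V'\oplus\sEnd V''$ has kernel $\sHom(V'',V')$, and
$h^2(V'',V')=h^0(V',V'')=0$. So $H^1$ of its image vanishes. The image has
finite colength, and hence $H^1(\sEnd V'\oplus\sEnd V'')=0$.
\end{proof}

\begin{theorem}\label{rigid.thm}
There is no nonzero real rigid sheaf.
\end{theorem}

\begin{proof}
We use slope stability for $\cB_\CC$-modules. As for $\cO$-modules
\cite[Section~1.6]{HL}, a stable reflexive module has only scalar
endomorphisms, and the reflexive hulls of the Jordan--H\"older factors of a
semistable module are unique up to order.

Let $V\neq0$ be real and rigid. Let $\mu$ be the largest slope of a nonzero
submodule of $V$. Let $W$ be a nonzero saturated submodule of slope $\mu$
and of least rank. Then $W$ and $\bar W$ are stable sheaves of slope $\mu$,
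and $\chi(W)=2-h^1(W,W)\leq2$.

Call a module {\em $W$-filtered} if it has a finite filtration with
torsion-free quotients whose reflexive hulls are $W$ or $\bar W$. Take a
$W$-filtered submodule $V'\subset V$ of largest rank. It has slope $\mu$, so
saturation changes it at only finitely many points. Thus we may assume that
$V'$ is saturated. Set $V''=(V/V')^{**}$.

Every nonzero submodule of $V''$ has slope at most $\mu$. So a nonzero map
from $W$ or $\bar W$ to $V''$ would be injective, and the inverse image in
$V$ of its image would be a $W$-filtered submodule of larger rank. Hence
there is no nonzero map from a $W$-filtered module to $V''$. Applying this
to $V'$, we see that $V'$ is rigid by Lemma~\ref{mukai.lem}, {\bf 2}.
Applying it to $\bar{V'}\subset\bar V=V$, we see that $\bar{V'}=V'$.

Therefore either $W\cong\bar W$, or $W$ and $\bar W$ occur equally often in
the filtration of $V'$. Let $n$ be the length of this filtration. In both
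cases, Lemma~\ref{mukai.lem}, {\bf 1} gives
\[
0<2h^0(V',V')=\chi(V')\leq(n/2)^2\,\chi(W\oplus\bar W).
\]
This contradicts Proposition~\ref{congruence.prop}.
\end{proof}

\section{Non-existence of projective maximal orders}\label{main.sec}

\para
Let $T=\RR[[x,y,z]][w]/(w^2-f)$ be the completion of $A$, and
$\fm=(x,y,z)$. An order over $T$ need not come from a graded order. The
proof of the next proposition deals with this by the method of
\cite[Section~6]{KMV}, carried out over $\RR$.

\begin{proposition}\label{noCM.prop}
No maximal $T$-order in the pull-back of the class $\alpha$ has depth three.
\end{proposition}

\begin{proof}
Let $\Gamma$ be such an order. Set $B=\bigoplus_nH^0(S,\cB(n))$. This is a
module-finite graded $A$-algebra, and $\hat B=T\otimes_AB=\prod_nB_n$ is an
order in the same class as $\Gamma$. In a Morita bimodule between the two
central simple algebras, choose a reflexive $T$-lattice $N$ which is a
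$(\Gamma,\hat B)$-bimodule. Since $\Gamma$ is maximal,
$\End_{\hat B}N=\Gamma$.

We claim that $N_P$ is $\hat B_P$-projective for every non-maximal prime $P$
of $T$. The morphism from the punctured spectrum of $T$ to $S$ is regular.
If $P$ lies over a regular point, then $T_P$ is regular of dimension at most
two and $\hat B_P$ is Azumaya, so the claim is clear. If $P$ lies over
$s_i$, then the completion of $\CC\otimes_\RR T_P$ is $Q_\kappa$ with
$\kappa=\CC((z))$. In this case the claim follows from (\ref{node.par}) and
(\ref{surface.par}).

Thus $\Ext^1_{\hat B}(N,N)$ has finite length. Take an exact sequence
$0\to N'\to F\to N\to0$ with $F$ finite free over $\hat B$. It gives
\[
0\to\Gamma\to\Hom_{\hat B}(F,N)\to\Hom_{\hat B}(N',N)
\to\Ext^1_{\hat B}(N,N)\to0 .
\]
The first three modules have depth at least $3$, $2$ and $1$, respectively.
By the depth lemma, $\Ext^1_{\hat B}(N,N)=0$.

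Let $\theta$ be the derivation of $\hat B$ which multiplies $B_n$ by $n$.
The rule $(n_1,n_2)b=(n_1b+n_2\theta(b),\,n_2b)$ makes $N\oplus N$ a
self-extension of $N$. It splits, so there is an $\RR$-linear map
$\nabla:N\to N$ with
\[
\nabla(nb)=\nabla(n)b+n\theta(b).
\]
This map acts on each finite-dimensional space $N/\fm^jN$. For $l\in\ZZ$,
consider the sum of the generalized eigenspaces of $\nabla$ on
$\CC\otimes_\RR N/\fm^jN$ for the eigenvalues with real part in $[l,l+1)$.
It is stable under conjugation, and so it defines a real subspace
$(N/\fm^jN)_l$.

These subspaces make $N/\fm^jN$ a graded $B$-module, compatibly in $j$. The
degrees occurring in $\fm^jN/\fm^{j+1}N$ tend to infinity with $j$. So for
fixed $l$, the spaces $(N/\fm^jN)_l$ stabilize to a space $N_l$, and
$N=\prod_lN_l$. The graded $B$-module $N^{\mathrm{gr}}=\bigoplus_lN_l$ is
bounded below, and $N^{\mathrm{gr}}/\fm^jN^{\mathrm{gr}}=N/\fm^jN$. Hence it
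is finitely generated, with completion $N$.

It follows that $N^{\mathrm{gr}}$ is reflexive over $A$, and that
$\End_BN^{\mathrm{gr}}$ has depth three. The $\cB$-module $V$ on $S$
associated with $N^{\mathrm{gr}}$ is nonzero and reflexive, and
\[
H^1(S,\sEnd_\cB V)=H^2_\fm(\End_BN^{\mathrm{gr}})_0=0 .
\]
Its complexification contradicts Theorem~\ref{rigid.thm}.
\end{proof}

\begin{theorem}\label{main.thm}
Let $d\geq3$, and let $R$ be $\RR[[x_1,\ldots,x_d]]$ or the localization of
$\RR[x_1,\ldots,x_d]$ at the origin. There is a central division algebra
$\Delta$ of exponent two over the field of fractions of $R$ such that, for
every $r\geq1$, no maximal $R$-order in $M_r(\Delta)$ is $R$-projective.
\end{theorem}

\begin{proof}
Write $x,y,z$ for $x_1,x_2,x_3$. Let $\Delta$ be the division algebra
representing the pull-back of $\alpha$. Since $\alpha$ is unramified on
$\PP^2\setminus D$, the algebra $\Delta$ is unramified on $\Spec R[1/f]$.
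The ring $R/(f)$ embeds in $\RR(D)[[z,x_4,\ldots,x_d]]$, so it is a domain,
and $g$ is not a square in its field of fractions. Hence $\Delta$ is
ramified exactly at the prime $(f)$, and has exponent two.

By (\ref{dvr.par}), a free order of degree $n$ in this class is maximal if
and only if its discriminant is $f^{n^2/2}$ up to a unit. Let $\Lambda$ be
such an order. Then $\Lambda[1/f]$ is Azumaya, and its class is the
pull-back of $\alpha\in\Br(\PP^2\setminus D)$ by (\ref{purity.par}). So
after completing and setting $x_4=\cdots=x_d=0$, we still have a free order
in the class $\alpha$ with the same discriminant.

Thus we may assume that $R=\RR[[x,y,z]]$. Proposition~\ref{cover.prop} now
gives a maximal $T$-order of depth three, contrary to
Proposition~\ref{noCM.prop}.
\end{proof}

\section{Clifford orders and normal ramification divisors}\label{normal.sec}

\para\label{clifford.par}
We return to arbitrary $R$, $\alpha$ and $f$ as in (\ref{setting.par}), and
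set $\bar R=R/(f)$. We identify quadratic forms with symmetric bilinear
forms. We write $L^\#$ for the dual of a lattice $L$, and $C_0$ for the even
Clifford algebra.

Let $P$ be a minimal prime of $(f)$. Let $(L,q)$ be a quadratic
$R_P$-lattice of rank $2n+1\geq3$ with determinant $(-1)^nf$, up to the
square of a unit. Then $q=q_0\perp\langle c\rangle$ with $q_0$ unimodular
and $c$ a uniformizer. Modulo squares, the signed discriminant of $q_0$ is
$f/c$. So the class of $C_0(q)$ is $[C(q_0)]+(-c,f/c)$, see
\cite[Chapter~V]{Lam}, and its residue is $f/c$. This is also the class of
the rank one form induced by $fq$ on $L^\#/L$.

Over the strict Henselization, $q_0$ is hyperbolic. So $C_0(L,q)$ becomes a
matrix ring over $C_0(XY+cZ^2)\cong\Omega$. That is, $C_0(L,q)$ is standard.

\begin{lemma}[cf.~{\cite{Catanese,CI1,IOOV}}]\label{clifford.lem}
Let $M$ be a maximal Cohen--Macaulay $\bar R$-module with a symmetric
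pairing $\varphi$ which induces $M\cong\Hom_{\bar R}(M,\bar R)$. Assume that
at each minimal prime $P$ of $(f)$, it is the rank one form
$\langle\partial_P\alpha\rangle$. Then there is a projective maximal order
in the class $\alpha$.
\end{lemma}

\begin{proof}
Let $0\to L\to F\to M\to0$ be the minimal $R$-free resolution. Lift the form
$f^{-1}\varphi:M\times M\to K/R$ to a symmetric form $q:F\times F\to K$.
Then $q(F,L)\subset R$. The resulting map $F\to L^*$ induces the isomorphism
\[
M\to\Hom_R(M,K/R)=L^*/F^*.
\]
As $F^*\subset\fm L^*$, the map $F\to L^*$ is surjective by Nakayama's
lemma, and hence is bijective. So $(L,q)$ is a free quadratic lattice with
$L^\#=F$, and $fq$ induces $\varphi$ on $L^\#/L=M$. Its determinant is a
unit multiple of $f$.

Adding unimodular summands of rank one, we may assume that $L$ has rank
$2n+1\geq3$ and determinant $(-1)^nf$. The free order $C_0(L,q)$ is Azumaya
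over $R[1/f]$. By (\ref{clifford.par}), it is standard at the minimal primes
of $(f)$, and has the same residues as $\alpha$. By (\ref{purity.par}), its
tensor product with a suitable Azumaya $R$-algebra is in the class $\alpha$.
This tensor product is free, and is maximal by (\ref{dvr.par}).
\end{proof}

\para\label{Z.par}
Now assume that $\mathbb Q\subset R$ and that $\bar R$ is normal, with field
of fractions $\kappa$. Let $\delta\in\kappa^\times$ represent the residue of
$\alpha$, and let $Z$ be the integral closure of $\bar R$ in
$\kappa[t]/(t^2-\delta)$. By (\ref{purity.par}), $Z$ is \'etale over
$\bar R$ in codimension one. So $Z=\bar R\oplus M$, where $M$ is reflexive
of rank one, and multiplication is a perfect symmetric pairing on $M$ with
generic class $\delta$.

Conversely, let $M$ be any reflexive module of rank one with a perfect
symmetric pairing, of generic class $\delta'$. Then the algebra
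$\bar R\oplus M$ is normal by Serre's criterion, and hence is the integral
closure of $\bar R$ in $\kappa[t]/(t^2-\delta')$. In particular,
$M\cong\bar R$ if $\delta'$ is a square.

\begin{lemma}\label{summand.lem}
In the situation of {\rm(\ref{Z.par})}, let $\Lambda$ be a maximal order in
the class $\alpha$. Let $U$ be the open subset of $\Spec R$ on which
$\Lambda$ is locally free. Then $Z|_U$ is a direct summand of
$(\Lambda/J)|_U$.
\end{lemma}

\begin{proof}
By (\ref{dvr.par}), $\Lambda/J$ is a subring of a simple algebra with center
$\kappa(\sqrt\delta)$. Let $m$ be its degree over the center, and $\tau$ its
reduced trace. Let $\sigma$ be the composite of $\tau$ with the trace to
$\kappa$. Computing in a matrix ring over $\Omega$, we see that $\sigma$ is
the reduction of $\Trd:\Lambda\to R$.

We show that $Z\subset\Lambda/J$ on $U$. Localizing, we may assume that
$\Lambda$ is free. Let $\zeta\in Z$. For $a\in\Lambda/J$, the element
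$\zeta a$ is integral over $\bar R$, so $\sigma(\zeta a)\in\bar R$. The
linear form $a\mapsto\sigma(\zeta a)$ lifts to an $R$-linear map
$\Lambda\to R$, which we write as $a\mapsto\Trd(ba)$. Then
$\Trd(bJ)\subset fR$. So $b$ lies in the dual of $f^{-1}J$, which is
$\Lambda$ by Lemma~\ref{canonical.lem}. As $\sigma$ is nondegenerate,
$\zeta$ is the class of $b$ in $\Lambda/J$.

Since $\tau(\Lambda/J)\subset Z$, the map $m^{-1}\tau$ is the desired
retraction.
\end{proof}

\begin{theorem}\label{criterion.thm}
In the situation of {\rm(\ref{Z.par})}, the following are equivalent.
\begin{enumerate}
\item[\bf 1] There is a projective maximal order in the class $\alpha$.
\item[\bf 2] $Z$ is Cohen--Macaulay.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf 1$\Rightarrow$2}. If $\Lambda$ is free, then so is $J\cong K_\Lambda$.
So $\Lambda/J$ has projective dimension one, and is a maximal
Cohen--Macaulay $\bar R$-module. Now apply Lemma~\ref{summand.lem}.

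{\bf 2$\Rightarrow$1}. Apply Lemma~\ref{clifford.lem} to the summand $M$ of
$Z$ in (\ref{Z.par}).
\end{proof}

\section{Quaternion algebras}\label{quaternion.sec}

\para
The four-dimensional example below is the conic bundle of a quadratic line
complex. Its discriminant is a Kummer quartic. For the relation between even
sets of nodes and symmetric maps of vector bundles, see \cite{CC}.

\begin{theorem}\label{quaternion.thm}
\begin{enumerate}
\item[\bf 1] Let $R$ be a regular local ring of dimension three with
$1/2\in R$, and $\Delta$ a quaternion algebra over its field of fractions.
Then some $M_r(\Delta)$ contains a projective maximal $R$-order.
\item[\bf 2] Let $R=\CC[[x_1,\ldots,x_4]]$. There is a quaternion algebra
$\Delta$ over its field of fractions such that no maximal $R$-order in any
$M_r(\Delta)$ satisfies Serre's condition $(S_3)$.
\end{enumerate}
\end{theorem}

\begin{proof}
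Let $U$ be the punctured spectrum of $R$, and $K$ the field of fractions.

{\bf 1}. By (\ref{purity.par}), we may assume that $\Delta$ is ramified. Let
$f$ be as in (\ref{setting.par}). Write $\Delta=C_0(q)$ for a ternary form
$q$ over $K$, scaled so that $\det q=-f$ modulo squares.

At a prime $P=(\pi)$ of height one, diagonalize $q$ with entries of
valuation zero or one. If $f\in P$, then an odd number of them have
valuation one. This number is not three, because $\Delta$ is ramified at
$P$. If $f\notin P$, then either all the entries are units, or
$q=\langle a,\pi b,\pi c\rangle$ with units $a,b,c$. In the latter case the
residue $-bc$ of $\Delta$ is a square modulo $\pi$. So the second residue
form of $q$ is hyperbolic, and $q$ again has a unimodular $R_P$-lattice.

Hence there is a reflexive lattice $L\subset L^\#$ such that $L^\#/L$ has
length one at the minimal primes of $(f)$, and vanishes at the other primes
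of height one. On $U$, the lattice $L$ is locally free with determinant $f$,
up to units. So $\cM=(L^\#/L)|_U$ is a maximal Cohen--Macaulay sheaf on
$U\cap\Spec\bar R$, and $fq$ is a perfect pairing on it.

The module $M=H^0(U,\cM)$ is finitely generated, as the associated primes of
$\cM$ have dimension two. It has depth two. The map
$M\to\Hom_{\bar R}(M,\bar R)$ is bijective on $U$, and both sides have depth
two, so it is bijective. By (\ref{clifford.par}), the generic classes of the
pairing are the residues of $\Delta$. Now Lemma~\ref{clifford.lem} applies.

{\bf 2}. Let $x=(x_1,\ldots,x_4)\in R^4$ and $L=R^4/Rx$. This module is
locally free of rank three on $U$, with trivial determinant. For a general
quadratic form $\Phi$ on $\bigwedge^2\CC^4$, define $q(v)=\Phi(x\wedge v)$
for $v\in L$. Let $\Delta=C_0(q)\otimes K$ and $f=-\det q$.

The form $q$ comes from the restriction of $\Phi$ to the subbundle
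$T_{\PP^3}(-2)$ of $\bigwedge^2\CC^4\otimes\cO_{\PP^3}$, and $f$ is a
quartic form. These restrictions generate the bundle of quadratic forms on
$T_{\PP^3}(-2)$. So for general $\Phi$, the section $q$ is transversal to
the strata of constant rank. The strata of corank one, two and three have
codimension one, three and six. Hence the quartic surface $f=0$ has only
finitely many singular points, all ordinary nodes. Thus $\bar R$ is normal.

On $U$, we have exact sequences
\begin{gather*}
0\to\cO\to\cO^4\to L\to0,\qquad 0\to L^*\to\cO^4\to\cO\to0,\\
0\to L\xrightarrow{q}L^*\to\cM\to0 .
\end{gather*}
Since $H^1(U,\cO)=H^2(U,\cO)=0$, we get $H^1(U,L)=0$ and
$H^1(U,L^*)=R/\fm$. Therefore $H^1(U,\cM)\neq0$.

The sheaf $\cM$ is reflexive of rank one on $U\cap\Spec\bar R$, and $fq$ is
a perfect pairing on it. By (\ref{clifford.par}), the generic class of this
pairing is the residue of $\Delta$. It is not a square by (\ref{Z.par}),
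because $H^1(U,\bar R)=0$. So $\Delta$ is ramified exactly at $(f)$, and
$Z|_U=\bar R|_U\oplus\cM$.

Assume that a maximal order $\Lambda$ in $M_r(\Delta)$ satisfies $(S_3)$.
Then it is locally free on $U$, and $H^1(U,\Lambda)=H^2_\fm(\Lambda)=0$. By
Lemma~\ref{canonical.lem} and local duality,
$H^2(U,J)=H^3_\fm(K_\Lambda)$ is the Matlis dual of
\[
\Ext^1_R(K_\Lambda,R)\cong\Ext^1_U(K_\Lambda,\cO)\cong H^1(U,\Lambda)=0 .
\]
Hence $H^1(U,\Lambda/J)=0$. But $\cM$ is a direct summand of
$(\Lambda/J)|_U$ by Lemma~\ref{summand.lem}. This is a contradiction.
\end{proof}

\begin{example}\label{unbounded.ex}
Let $R=\CC[[x,y,z]]$, and let $q$ be a general symmetric $m\times m$ matrix
of quadratic forms, with $m\geq3$ odd. Its determinant defines a smooth
plane curve, so $\bar R$ is normal. The class of $C_0(q)$ comes from
$\CC(\PP^2)$, where index equals exponent \cite{deJong}. So it is the class
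of a quaternion algebra $\Delta$.

By (\ref{clifford.par}) and (\ref{Z.par}), $Z=\bar R\oplus M$, where $M$ is
the cokernel of $q$ and needs $m$ generators. If $\Lambda$ is a projective
maximal order in $M_r(\Delta)$, then $M$ is a quotient of $\Lambda$ by
Lemma~\ref{summand.lem}. So $4r^2\geq m$. Thus the number $r$ in
Theorem~\ref{quaternion.thm}, {\bf 1} is unbounded.
\end{example}

\para\label{terminal.par}
The class in Theorem~\ref{quaternion.thm}, {\bf 2} is defined on
$\mathbb A^4_\CC$, where it is ramified along the cone $D=\{f=0\}$. Blow up
the origin, and then the strict transforms of the singular lines of $D$.
This is a log resolution of $(\mathbb A^4,\frac12D)$ on which every
exceptional divisor has discrepancy one. So this pair is terminal. The
discrepancies of a Brauer pair are at least those of its underlying log
pair, and hence our Brauer pair is b-terminal in the sense of \cite{MMP}.

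On the other hand, by (\ref{dvr.par}), a maximal order on $\mathbb A^4$ in
this class remains maximal after completion at the origin. So none of them
is Cohen--Macaulay. This is in contrast with commutative terminal
singularities, which are Cohen--Macaulay by Elkik's theorem \cite{Elkik}.

\begin{thebibliography}{IOOV}

\bibitem[AC]{AC} B. Antieau and K. Chan, Maximal orders in unramified
central simple algebras, arXiv:1412.2164.

\bibitem[AW]{AW} B. Antieau and B. Williams, Unramified division algebras do
not always contain Azumaya maximal orders, {\em Invent. Math.} {\bf 197}
(2014), 47--56.

\bibitem[AK]{AK} M. Artebani and S. Kond\=o, The moduli of curves of genus
six and K3 surfaces, {\em Trans. Amer. Math. Soc.} {\bf 363} (2011),
1445--1462.

\bibitem[AV]{AV} M. Artin and J.-L. Verdier, Reflexive modules over rational
double points, {\em Math. Ann.} {\bf 270} (1985), 79--82.

\bibitem[AG1]{AG1} M. Auslander and O. Goldman, Maximal orders,
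{\em Trans. Amer. Math. Soc.} {\bf 97} (1960), 1--24.

\bibitem[AG2]{AG2} M. Auslander and O. Goldman, The Brauer group of a
commutative ring, {\em Trans. Amer. Math. Soc.} {\bf 97} (1960), 367--409.

\bibitem[CC]{CC} G. Casnati and F. Catanese, Even sets of nodes are bundle
symmetric, {\em J. Differential Geom.} {\bf 47} (1997), 237--256.

\bibitem[Cat]{Catanese} F. Catanese, Babbage's conjecture, contact of
surfaces, symmetric determinantal varieties and applications,
{\em Invent. Math.} {\bf 63} (1981), 433--465.

\bibitem[C+]{MMP} D. Chan et al., The minimal model program for b-log
canonical divisors and applications, arXiv:1707.00834.

\bibitem[CI1]{CI1} D. Chan and C. Ingalls, Conic bundles and Clifford
algebras, arXiv:1101.1705.

\bibitem[CI2]{CI2} D. Chan and C. Ingalls, Some terminal orders on 3-folds,
arXiv:2607.02950.

\bibitem[dJ]{deJong} A. J. de Jong, The period-index problem for the Brauer
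group of an algebraic surface, {\em Duke Math. J.} {\bf 123} (2004), 71--94.

\bibitem[El]{Elkik} R. Elkik, Rationalit\'e des singularit\'es canoniques,
{\em Invent. Math.} {\bf 64} (1981), 1--6.

\bibitem[Fu]{Fujiwara} K. Fujiwara, A proof of the absolute purity
conjecture (after Gabber), in {\em Algebraic Geometry 2000, Azumino},
Adv. Stud. Pure Math. {\bf 36} (2002), 153--183.

\bibitem[Ga]{Gabber} O. Gabber, Some theorems on Azumaya algebras, in
{\em Groupe de Brauer}, Lecture Notes in Math. {\bf 844}, Springer (1981),
129--209.

\bibitem[GS]{GS} P. Gille and T. Szamuely, {\em Central Simple Algebras and
Galois Cohomology}, Cambridge Univ. Press (2006).

\bibitem[He]{Herzog} J. Herzog, Ringe mit nur endlich vielen
Isomorphieklassen von maximalen, unzerlegbaren Cohen--Macaulay-Moduln,
{\em Math. Ann.} {\bf 233} (1978), 21--34.

\bibitem[Hu]{Huybrechts} D. Huybrechts, {\em Lectures on K3 Surfaces},
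Cambridge Univ. Press (2016).

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, {\em The Geometry of Moduli
Spaces of Sheaves}, 2nd ed., Cambridge Univ. Press (2010).

\bibitem[HMS]{HMS} D. Huybrechts, E. Macr\`\i\ and P. Stellari, Stability
conditions for generic K3 categories, {\em Compos. Math.} {\bf 144} (2008),
134--162.

\bibitem[HS]{HS} D. Huybrechts and P. Stellari, Equivalences of twisted K3
surfaces, {\em Math. Ann.} {\bf 332} (2005), 901--936.

\bibitem[IOOV]{IOOV} C. Ingalls, A. Obus, E. Ozman and B. Viray, Unramified
Brauer classes on cyclic covers of the projective plane, arXiv:1310.8005.

\bibitem[JW]{JW} B. Jacob and A. Wadsworth, Division algebras over Henselian
fields, {\em J. Algebra} {\bf 128} (1990), 126--179.

\bibitem[KMV]{KMV} B. Keller, D. Murfet and M. Van den Bergh, On two
examples by Iyama and Yoshino, {\em Compos. Math.} {\bf 147} (2011),
591--612.

\bibitem[La]{Lam} T. Y. Lam, {\em Introduction to Quadratic Forms over
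Fields}, Amer. Math. Soc. (2005).

\bibitem[LVV]{LVV} L. Le Bruyn, M. Van den Bergh and F. Van Oystaeyen,
{\em Graded Orders}, Birkh\"auser (1988).

\bibitem[Mu]{Mukai} S. Mukai, On the moduli space of bundles on K3 surfaces,
I, in {\em Vector Bundles on Algebraic Varieties (Bombay, 1984)}, Oxford
Univ. Press (1987), 341--413.

\bibitem[OAI]{OAI} OpenAI, A complete local domain without a small
Cohen--Macaulay module, preprint (2026), {\tt github.com/openai/math}.

\bibitem[Ra]{Ramras} M. Ramras, Maximal orders over regular local rings,
{\em Trans. Amer. Math. Soc.} {\bf 155} (1971), 345--352.

\bibitem[Re]{Reiner} I. Reiner, {\em Maximal Orders}, Academic Press (1975).

\bibitem[Ro]{Rost} M. Rost, Chow groups with coefficients, {\em Doc. Math.}
{\bf 1} (1996), 319--393.

\end{thebibliography}

\end{document}
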